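# Dimension-Free Mixing of Gibbs Samplers for Non-Gaussian Geostatistical Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Gibbs samplers for probit, logistic and Poisson geostatistical models in which the variance, range and smoothness of a latent Matérn field are all unknown. Dependence between the field and these parameters is a long-standing obstacle to posterior sampling. We prove that, under infill sampling in dimension at most three, the surrogate data sampler and the collapsed Albert–Chib and Pólya–Gamma samplers mix in a number of iterations that does not grow with the sample size $n$. The result holds with high probability for data generated from the model, uniformly over priors on a compact parameter set, from any warm start and from a specified data-driven start. In contrast, the centered, non-centered and interweaving samplers need at least $n^{2\nu/(2\nu+d)-o(1)}$ iterations for smoothness $\nu$ in dimension $d$, even when only the variance is unknown.

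## 1. Introduction

Binary and count data collected over a region are commonly modeled as conditionally independent responses driven by a latent Gaussian field (Diggle et al., 1998). The same model underlies Gaussian process classification. The field cannot be integrated out in closed form, so it is usually sampled together with its covariance parameters.

The two blocks are strongly dependent. Conditioning on the field leaves the parameters little room to move, and conditioning on a whitened field has the same effect when the data are informative (Papaspiliopoulos et al., 2007). Proposed remedies include data-based reparametrization (Christensen et al., 2006), surrogate data (Murray and Adams, 2010) and interweaving (Yu and Meng, 2011). The evidence on their performance in these models is empirical, and the difficulty remains prominent in later comparisons (Filippone et al., 2013; Filippone and Girolami, 2014). To our knowledge, it has remained open whether any such scheme keeps a bounded mixing time as the sample grows.

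Existing theory covers other settings. Ascolani and Zanella (2024) and Ascolani et al. (2024) prove bounded mixing times for hierarchical models with conditionally independent and identically distributed random effects. Their argument uses sufficient statistics of fixed dimension, which a Matérn field lacks. Agapiou et al. (2014) prove that the centered sampler for a prior amplitude degenerates in linear Gaussian inverse problems. Ascolani and Zanella (2025) analyze probit data augmentation with known prior covariance. Their worst-case bound grows with the largest eigenvalue of the covariance of the linear predictor, which is of order $n$ under infill sampling.

We answer the question affirmatively for three existing samplers, with every Matérn parameter unknown. Each updates the parameters through a conjugate Gaussian working model (Section 2). We show that its auxiliary variables cannot locate the parameters at a finer scale than the observed data can, and that this forces a bounded mixing time. We also prove polynomial lower bounds for the standard alternatives (Section 3). Section 4 discusses the scope of the results, and the appendices contain the proofs.

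## 2. Spatial models and sampling algorithms

### 2.1. Overview

Let $\mathcal D\subset\mathbb R^d$, $d\le3$, be a bounded set containing $[0,1]^d$. Let $z(s)$ be a Gaussian field with mean $x(s)^{\mathsf T}\beta$, where the covariates $x(\cdot)$ are $C^\infty$ on $\mathbb R^d$, and with Matérn covariance

$$\mathcal K_\theta(s)=\int e^{i\omega\cdot s}f_\theta(\omega)\,d\omega,\qquad f_\theta(\omega)=e^t(\phi^2+|\omega|^2)^{-\nu-d/2}.$$

The parameter $\theta=(t,\nu,\phi,\beta)$ lies in a compact box $\Theta$ on which $\phi>0$ and $0<\nu_-\le\nu\le\nu_+$. At distinct sites $s_1,\dots,s_n\in\mathcal D$, the vector $z=(z(s_i))_i$ has law $N(\mu_\theta,K_\theta)$.

Given $z$, the responses $y_i$ are independent. They are Bernoulli with probit or logistic link, or Poisson with mean $e^{z_i}$. We write $P_\theta$ for the law given $\theta$, and $\mathbb P$ for the law when $\theta$ is drawn from a prior $\Pi$ on $\Theta$. The sites and the prior may change with $n$.

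**Assumption 2.1 (Infill design).** There are constants $c_0>0$ and $1/(2\nu_-+d)<\alpha<1/d$ with the following property. If $[0,1]^d$ is divided into $m^d$ congruent cubic cells, where $m=\lceil n^\alpha\rceil$, then each cell contains at least $c_0n/m^d$ sites.

The assumption holds for large $n$ if the fill distance is $O(n^{-1/d})$. It also holds almost surely for large $n$ if the sites are independent with a common density bounded below on $[0,1]^d$.

### 2.2. Conjugate Gaussian working model

Fix $\tau>0$ and suppose $g\mid z\sim N(z,\tau^2I)$, independently of $y$. Put

$$\Sigma_\theta=K_\theta+\tau^2I,\qquad \Gamma_\theta=\tau^2I-\tau^4\Sigma_\theta^{-1}=\tau^2K_\theta\Sigma_\theta^{-1}.$$

Gaussian conditioning gives $g\sim N(\mu_\theta,\Sigma_\theta)$ and

$$z=\zeta_\theta(g,\eta):=g-\tau^2\Sigma_\theta^{-1}(g-\mu_\theta)+\Gamma_\theta^{1/2}\eta. \tag{2.1}$$

Here $\Gamma_\theta^{1/2}$ is the symmetric square root. Under $P_\theta$, the vector $\eta$ is standard normal and independent of $g$.

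### 2.3. Sampling algorithms

**Surrogate data sampler.** This is the Gibbs form of the method of Murray and Adams (2010), and it applies to all three likelihoods. Draw $z\mid\theta,y$, draw $g\mid z$, and solve (2.1) for $\eta$. Then draw $\theta$ from the law proportional to

$$p\big(y\mid\zeta_\theta(g,\eta)\big)\,N(g;\mu_\theta,\Sigma_\theta)\,\Pi(d\theta).$$

We set $X=\theta$ and $U=(g,\eta)$.

**Collapsed data augmentation.** For the probit model, let $u_i\mid z\sim N(z_i,1)$ and $y_i=1\{u_i>0\}$ (Albert and Chib, 1993). For the logistic model, let $u_i\mid y,z$ have the Pólya–Gamma density $\cosh(z_i/2)e^{-z_i^2u_i/2}p_0(u_i)$, where $p_0$ is the $\mathrm{PG}(1,0)$ density (Polson et al., 2013).

Draw $u\mid y,z$, and then draw $(\theta,z)\mid y,u$ as one block. Given $(y,u)$ the likelihood of $z$ is Gaussian, so $z$ integrates out of the $\theta$ update in closed form. We set $X=(\theta,z)$ and $U=u$.

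**Centered, non-centered and interweaving samplers.** We consider these when $t$ is the only unknown and $\beta=0$. They are cyclic compositions of the following updates of $(t,z)$: redraw $z$ given $(t,y)$; redraw $t$ given $z$; redraw $t$ given $(e^{-t/2}z,y)$. Interweaving uses all three.

For a sampler with kernel $\mathsf P_y$ and posterior target $\pi_y$, define

$$t_{\rm mix}(\varepsilon,M)=\min\Big\{T:\sup_{\lambda\le M\pi_y}\|\lambda \mathsf P_y^T-\pi_y\|_{\rm TV}\le\varepsilon\Big\}.$$

The supremum is over probability measures $\lambda$, called $M$-warm starts.

## 3. Theoretical results

The surrogate data and collapsed samplers alternate between $U\mid y,X$ and $X\mid y,U$. We compare what $(y,U)$ and $y$ reveal about $\theta$. This follows the missing-information view of data augmentation (Liu et al., 1994), but it requires no normal approximation.

For $\theta\in\Theta$, put $\kappa=n^{1/(2\nu+d)}$ and $N=\kappa^d$. Thus $\kappa$ is the frequency at which signal and noise are comparable, and $N$ is the effective number of frequencies below it. Define

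$$\rho_n(\theta,\theta')=\sqrt N\,\big\{|t'-t-2(\nu'-\nu)\log\kappa|+|\nu'-\nu|\big\}.$$

This quantity does not involve $\phi$ or $\beta$.

### 3.1. Information in the augmented data

**Proposition 3.1 (Contiguity).** *Let $\theta_n,\theta_n'\in\Theta$ with $\rho_n(\theta_n,\theta_n')$ bounded. For the surrogate data sampler and both collapsed samplers, the laws of $(y,U)$ under $P_{\theta_n}$ and $P_{\theta_n'}$ are mutually contiguous.*

*Proof.* See Appendix B. ∎

No condition on the design is needed here. Thus the auxiliary variables cannot reliably distinguish parameters at bounded distance $\rho_n$.

### 3.2. Information in the observed data

**Proposition 3.2 (Estimation at the same scale).** *Let Assumption 2.1 hold and let $\varepsilon>0$. There are constants $r,J,n_0$ and estimators $\hat\theta(y)\in\Theta$ with the following property. For each $n\ge n_0$ and $\theta\in\Theta$, there is a nonrandom set $\mathcal N_n(\theta)\subset\{\theta'\in\Theta:\rho_n(\theta,\theta')\le r\}$ of at most $J$ points such that*

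$$P_\theta\{\hat\theta\in\mathcal N_n(\theta)\}\ge1-\varepsilon.$$

*Proof.* See Appendix C. ∎

Our argument needs this exact scale, without logarithmic losses. For comparison, Li et al. (2022) obtain the contraction rate $n^{-d/(8\nu+2d)+o(1)}$ for the microergodic parameter with Gaussian responses and known smoothness. The scale here is $N^{-1/2}=n^{-d/(4\nu+2d)}$.

### 3.3. Mixing times

**Theorem 3.3 (Dimension-free mixing).** *Let Assumption 2.1 hold, and consider the surrogate data sampler or either collapsed sampler. For every $\varepsilon>0$ and $M\ge1$, there are $T$ and $n_0$ such that the following hold for all $n\ge n_0$ and all priors $\Pi$ on $\Theta$.*

*(a) $\mathbb P\{t_{\rm mix}(\varepsilon,M)\le T\}\ge1-\varepsilon$.*

*(b) Start the chain at the estimator $\hat\theta(y)$ of Proposition 3.2, taken at level $\varepsilon/4$, with $z$ drawn given $(\hat\theta,y)$. Then*

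$$\mathbb E\,\|\mathcal L(X_T\mid y)-\pi_y\|_{\rm TV}\le\varepsilon.$$

*Proof.* See Appendix D. ∎

The constants depend on the design only through $\mathcal D$, $c_0$ and $\alpha$. The theorem includes priors on finite grids of arbitrary fineness, for which the $\theta$ update is an explicit discrete draw.

**Theorem 3.4 (Slow mixing of the standard parametrizations).** *Let Assumption 2.1 hold. Fix $\nu$, $\phi$ and $\beta=0$, and give $t$ a uniform prior on a nondegenerate compact interval. For every $\gamma>0$, the centered, non-centered and interweaving samplers satisfy*

$$\mathbb P\big\{t_{\rm mix}(1/4,2)\ge n^{2\nu/(2\nu+d)-\gamma}\big\}\to1.$$

*Proof.* See Appendix E. ∎

In the plane, the lower bound is $n^{1/3-o(1)}$ for $\nu=1/2$ and $n^{3/5-o(1)}$ for $\nu=3/2$. Theorem 3.3 applies to the same posterior.

## 4. Conclusion and future work

Under infill sampling, updating the covariance parameters through a conjugate Gaussian working model gives a bounded mixing time. Alternating the centered and non-centered parametrizations does not.

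Our results count iterations with exact conditional draws. They do not bound the cost of an iteration, which for the surrogate data sampler includes a draw from a log-concave posterior with fixed covariance. The probability statements average over the prior, and the constant $T$ is not explicit. Natural extensions include Metropolis updates, arbitrary starting points, rough covariates and fixed data-generating parameters.

## Appendix A. Notation and standard facts

Constants $c,C$ and the symbols $\asymp$ and $O_P$ are uniform over large $n$, admissible designs and compact parameter sets. For matrices, $\asymp$ refers to the positive semidefinite order. We write $\langle\omega\rangle=(1+|\omega|^2)^{1/2}$, and $\|\cdot\|_F$ for the Frobenius norm.

**(F1)** For probability measures $P,Q$ and an event $A$,
$$P(A)\log\{1/Q(A)\}\le \mathrm{KL}(P\|Q)+\log2.$$

**(F2)** Suppose $K\asymp K'$, $\|K^{-1/2}(K'-K)K^{-1/2}\|_F\le C$ and $|K^{-1/2}(\mu'-\mu)|\le C$. Then both Kullback–Leibler divergences between $N(\mu,K)$ and $N(\mu',K')$ are bounded. By Grönwall's inequality, these hypotheses hold for any two points of a path of duration one along which $\|K^{-1/2}\dot KK^{-1/2}\|_F$ and $|K^{-1/2}\dot\mu|$ are bounded.

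**(F3)** For a positive definite kernel matrix $K$, the number $v^*K^{-1}v$ is the least squared reproducing kernel norm of a function interpolating $v$. For $\mathcal K_\theta$, the squared norm of $F$ is a constant multiple of $\int|\hat F|^2/f_\theta$.

**(F4)** Let $\pi\propto e^{-H}$ on a convex subset of a Euclidean space with norm $\|\cdot\|$ and dual norm $\|\cdot\|_*$. Suppose $H-c\|\cdot\|^2/2$ is convex. Then (Brascamp and Lieb, 1976)
$$\operatorname{Var}_\pi F\le c^{-1}\pi(\|\nabla F\|_*^2).$$
If the domain is the whole space, $\pi_0\propto e^{-H_0}$, and $H,H_0$ are $C^1$, then the logarithmic Sobolev and Talagrand inequalities (Otto and Villani, 2000) give
$$W_2^2(\pi_0,\pi)\le c^{-2}\pi_0(\|\nabla H-\nabla H_0\|_*^2).$$

**(F5)** For fixed $\epsilon>0$, the supremum norm and the Hölder norm of order $\nu-\epsilon$ of a Matérn field on a bounded set are $O_P(1)$. Its covariance is smooth off the origin, with exponentially decaying derivatives. Derivatives of order $j>2\nu$ are bounded by $C|s|^{2\nu-j}$ (Stein, 1993, Chapter VI, Section 4).

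## Appendix B. Proof of Proposition 3.1

We first bound derivatives of the covariance matrix. Dots denote derivatives along a line segment of parameters.

**Lemma B.1.** *Let $\ell=\dot f/f$. For every design in $\mathcal D$,*

$$\|\Sigma^{-1/2}\dot KK^{-1/2}\|_F^2\le C\int\ell^2\min(1,nf)\,d\omega,\qquad \|K^{-1/2}\dot KK^{-1/2}\|_F^2\le C\int\ell^2\,d\omega,$$

*and $\dot\mu^{\mathsf T}K^{-1}\dot\mu\le C$.*

*Proof.* Put $e_\omega=(e^{i\omega\cdot s_j})_j$ and $K[p]=\int e_\omega e_\omega^*\,p(\omega)\,d\omega$. The block matrix with diagonal blocks $K[f]$, $K[f\ell^2]$ and off-diagonal blocks $K[f\ell]=\dot K$ is positive semidefinite. Hence $\dot KK^{-1}\dot K\preceq K[f\ell^2]$. For $A\in\{\Sigma,K\}$, this gives

$$\|A^{-1/2}\dot KK^{-1/2}\|_F^2\le\int\ell^2f\,e_\omega^*A^{-1}e_\omega\,d\omega.$$

Take $\chi\in C_c^\infty$ equal to one on $\mathcal D$, and apply (F3) to $\chi(s)e^{i\omega\cdot s}$. Since $\langle\xi\rangle\le\sqrt2\langle\omega\rangle\langle\xi-\omega\rangle$,

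$$e_\omega^*K^{-1}e_\omega\le C\int\frac{|\hat\chi(\xi-\omega)|^2}{f(\xi)}\,d\xi\le\frac C{f(\omega)}.$$

Also $\Sigma^{-1}\preceq K^{-1}$ and $e_\omega^*\Sigma^{-1}e_\omega\le n/\tau^2$. This proves the first two bounds. The third follows from (F3) applied to $\chi(s)x(s)^{\mathsf T}\dot\beta$. ∎

*Proof of Proposition 3.1.* Drop the subscript $n$ and join $\theta$ to $\theta'$ by a segment of duration one. Since $|\nu'-\nu|\log n\to0$, the value of $\kappa$ changes by a factor $1+o(1)$ along the segment. In particular $\rho_n(\theta',\theta)$ is also bounded, so it suffices to prove contiguity in one direction.

Differentiating $\log f$ gives

$$|\ell(\omega)|\le CN^{-1/2}\big\{1+|\log(\langle\omega\rangle/\kappa)|\big\}+C\langle\omega\rangle^{-2}.$$

Moreover $\min(1,nf)\le C\min\{1,(\kappa/\langle\omega\rangle)^{2\nu_-+d}\}$. Since $N=\kappa^d$ and $d\le3$, Lemma B.1 yields

$$\|\Sigma^{-1/2}\dot KK^{-1/2}\|_F\le C. \tag{B.1}$$

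By (F1) and (F2), the two laws of $(g,\eta)$ are mutually contiguous. We also have $E_\theta(g-\mu)(g-\mu)^{\mathsf T}\preceq C\Sigma$ at every point of the segment.

Now differentiate (2.1):

$$\dot\zeta=\tau^2\Sigma^{-1}\dot K\Sigma^{-1}(g-\mu)+\tau^2\Sigma^{-1}\dot\mu+(\Gamma^{1/2})^{\cdot}\,\eta.$$

The first two terms have bounded second moment under $P_\theta$, by (B.1) and Lemma B.1. In an eigenbasis of $\Gamma$, the entries of $(\Gamma^{1/2})^\cdot$ are $\dot\Gamma_{ij}/(\Gamma_{ii}^{1/2}+\Gamma_{jj}^{1/2})$. Since $\dot\Gamma=\tau^4\Sigma^{-1}\dot K\Sigma^{-1}$,

$$\|(\Gamma^{1/2})^\cdot\|_F\le\|\dot\Gamma\Gamma^{-1/2}\|_F=\tau^3\|\Sigma^{-1}\dot KK^{-1/2}\Sigma^{-1/2}\|_F\le C.$$

Integrating along the segment gives $E_\theta|\zeta_{\theta'}-\zeta_\theta|^2\le C$.

By (F5), $\|\zeta_\theta\|_\infty$ is tight under $P_\theta$. Likewise $\|\zeta_{\theta'}\|_\infty$ is tight under $P_{\theta'}$, and hence under $P_\theta$ by contiguity.

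Let $o=y$ for the surrogate data sampler and $o=(y,u)$ for a collapsed sampler. In each case, the divergence between the laws of $o$ given $z$ and given $z'$ is at most $C_R|z-z'|^2$ on $[-R,R]^n$. Thus the divergence between the two conditional laws of $o$ given $(g,\eta)$ is $O_{P_\theta}(1)$.

Suppose $P_{\theta'}(A_n)\to0$ for events $A_n$ determined by $(g,\eta,o)$. Then $P_{\theta'}(A_n\mid g,\eta)\to0$ in $P_{\theta'}$-probability, and therefore in $P_\theta$-probability. Applying (F1) conditionally gives $P_\theta(A_n)\to0$. ∎

## Appendix C. Proof of Proposition 3.2

Keep exactly $\lceil c_0n/m^d\rceil$ sites in each cell and discard all others. At the retained sites use only $Y_i=1\{y_i\ge1\}$. These are Bernoulli with mean $h(z_i)$, where $h$ is the normal distribution function, the logistic function, or $1-\exp(-e^z)$. In each case $h$ is smooth and Lipschitz, $h'>0$, and

$$V(Y,z)=-Y\log h(z)-(1-Y)\log\{1-h(z)\}$$

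has a strictly positive second derivative in $z$.

We first locate $\nu$ to within $O(1/\log n)$. We then match prior and posterior moments of two low-frequency statistics. The main step, Lemma C.4, shows that the posterior moments depend only weakly on the parameter used to compute them.

### C.1. Reduction to a Fourier model

We use the equivalence of Matérn measures (Zhang, 2004) to change the range parameter, as Zhang et al. (2023) do for conjugate spatial models. We then periodize, in the spirit of Bachmayr et al. (2018).

Let $\lambda_k=e^t\langle k\rangle^{-2\nu-d}$ for $k\in\mathbb Z^d$. The *Fourier model* has latent field

$$z(s)=\sum_{|k|\le n^{2/\nu_-}}\lambda_k^{1/2}x_k\{\cos(k\cdot s)+\sin(k\cdot s)\}, \tag{C.1}$$

where the $x_k$ are independent standard normal variables. Its supremum norm is $O_P(1)$ by Dudley's entropy bound. Let $K^\circ$ be the covariance matrix of the untruncated series.

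**Lemma C.1.** *The divergences from $N(\mu_\theta,K_\theta)$ to $N(0,K_{(t,\nu,1,0)})$ and to $N(0,K^\circ)$ are bounded, and $K^\circ\asymp K_{(t,\nu,1,0)}$. Truncation changes the law of $Y$ by $o(1)$ in total variation.*

*Proof.* Moving $(\phi,\beta)$ to $(1,0)$ gives $|\ell|\le C\langle\omega\rangle^{-2}$. Lemma B.1 therefore verifies the hypotheses of (F2) for this change.

Write $K$ and $\mathcal K$ for the covariances at $(t,\nu,1,0)$. By Poisson summation, $K^\circ-K$ is the matrix of the kernel $\sum_{l\ne0}\mathcal K(s-s'+2\pi l)$. This kernel is smooth near $[0,1]^{2d}$. Multiply it by a smooth cutoff and apply (F3) to $K\otimes K$. This gives $\|K^{-1/2}(K^\circ-K)K^{-1/2}\|_F\le C$.

The two reproducing kernel spaces are the Sobolev spaces of order $\nu+d/2$ on $\mathbb R^d$ and on the torus. Take a smooth cutoff that equals one on $[0,1]^d$ and is supported inside one period. Multiplication by it maps each space boundedly into the other, so (F3) gives $K^\circ\asymp K$. The hypotheses of (F2) are preserved under composition of the two changes.

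Finally, the omitted terms have variance $O(n^{-4})$ at each site. Since $h$ is Lipschitz, the total variation error is $O(n^{-1})$. ∎

By (F1), it now suffices to obtain arbitrarily small error probabilities in either reduced model.

### C.2. Filters and a pilot estimator

We use generalized quadratic variations (Istas and Lang, 1997). Fix an integer $q>2\nu_++d$. Let $Q$ be a cube made of cells, with side $\delta$ and $m\delta\to\infty$.

**Lemma C.2.** *There is a vector $w_Q$, supported on the sites in $Q$, that annihilates polynomials of degree at most $q$ and satisfies $|w_{Q,i}|\le C/(n\delta^d)$. Let $W_\delta$ have rows $w_Q$ for a maximal grid of disjoint such cubes. Under the model $(t,\nu,1,0)$ with $\nu\in[\nu_-/2,2\nu_+]$,*

$$\|W_\delta\|^2\le\frac C{n\delta^d},\qquad \operatorname{Var}(w_Q^{\mathsf T}z)\asymp\delta^{2\nu},\qquad \operatorname{Cov}(W_\delta z)\preceq C\delta^{2\nu}I. \tag{C.2}$$

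*Proof.* Fix a nonzero $\psi\in C_c^\infty((0,1)^d)$. After rescaling $Q$ to the unit cube, the empirical law of its sites converges to Lebesgue measure. The empirical Gram matrix of $\psi$ and the monomials of degree at most $q$ therefore has a bounded inverse.

Take the element of their span that is empirically orthogonal to the monomials and has inner product one with $\psi$. Its values, divided by the number of sites in $Q$, define $w_Q$. The bound on $\|W_\delta\|$ follows from the disjoint supports.

The rescaled copy of $\psi$ has squared reproducing kernel norm $O(\delta^{-2\nu})$ and pairs with $w_Q$ to one. Cauchy–Schwarz gives the lower bound on the variance. The upper bound follows by integrating

$$\Big|\sum_iw_{Q,i}e^{i\omega\cdot s_i}\Big|^2\le C\min(1,|\delta\omega|^{2q+2})$$

against $f$.

For two cubes at distance $j\delta$ with $j\ge1$, Taylor expansion in both arguments and (F5) bound the covariance by $C\delta^{2\nu}j^{2\nu-2q-2}$. For adjacent cubes use Cauchy–Schwarz. The absolute row sums of $\operatorname{Cov}(W_\delta z)$ are thus $O(\delta^{2\nu})$. ∎

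**Lemma C.3.** *Take one cube $Q$ with $\delta\sim n^{-1/(4\nu_++2d)}$. The estimator $\tilde\nu=\log|w_Q^{\mathsf T}Y|/\log\delta$ satisfies $\tilde\nu-\nu=O_P(1/\log n)$.*

*Proof.* Work under $(t,\nu,1,0)$ and put $\gamma=\nu-\min(\nu_-,1)/4$. By (F5), on $Q$ we have $z=p+e$, where $p$ is a Taylor polynomial at a corner $s_Q$ and $\sup_Q|e|=O_P(\delta^\gamma)$. Hence

$$h(z)=h(p)+h'(z(s_Q))\,e+O_P(\delta^{1+\gamma}+\delta^{2\gamma}).$$

We have $w_Q^{\mathsf T}h(p)=O_P(\delta^{q+1})$ and $w_Q^{\mathsf T}e=w_Q^{\mathsf T}z$. The Bernoulli noise contributes $O_P((n\delta^d)^{-1/2})$. Therefore

$$w_Q^{\mathsf T}Y=h'(z(s_Q))\,w_Q^{\mathsf T}z+o_P(\delta^\nu).$$

Since $h'>0$ and $\delta^{-\nu}w_Q^{\mathsf T}z$ is centered Gaussian with variance $\asymp1$, we obtain $\log|w_Q^{\mathsf T}Y|=\nu\log\delta+O_P(1)$. ∎

### C.3. Stability of the conditional posterior

Work in the Fourier model and write $\theta=(t,\nu)$. Fix $A\ge1$ and $\nu_0\in[\nu_-,\nu_+]$. Let $\mathcal W$ be the set of parameters with $|\nu-\nu_0|\le A/\log n$. In the rest of this appendix, $\kappa$ and $N$ are evaluated at $\nu_0$. For $\theta,\theta'\in\mathcal W$, put

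$$v=\nu'-\nu,\qquad a=t'-t-2v\log\kappa,\qquad\Delta(\theta,\theta')=|a|+|v|.$$

Fix $R>0$. Let $\tilde V=V$ on $[-R,R]$, and beyond each endpoint $z_*=\pm R$ put

$$\tilde V(Y,z)=V(Y,z_*)+V'(Y,z_*)(z-z_*)+\tfrac b2(z-z_*)^2.$$

At $z=z_*$, the score $V'(Y,z_*)$ is bounded and has mean zero. By Hoeffding's lemma we can choose $b>0$ so that $\sum_{Y=0}^1e^{-\tilde V(Y,z)}\le1$ for every $z$. Also $c\le\tilde V''\le C$ almost everywhere. Constants may now depend on $A$ and $R$.

Write $\tilde V(z)=\sum_i\tilde V(Y_i,z_i)$ for vectors. Let $\tilde\pi_\theta$ be the law of the field at $\theta$, tilted by $e^{-\tilde V(z)}$ and normalized. Let $G$ be the event that the true latent vector $z_0$ satisfies $\|z_0\|_\infty\le R$.

**Lemma C.4.** *Let the true parameter be $\theta\in\mathcal W$. There is a random variable $\Xi$, with $E_\theta(1_G\Xi^2)\le C$, such that every $1$-Lipschitz function $S(z)$ and every $\theta'\in\mathcal W$ satisfy*

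$$|\tilde\pi_{\theta'}(S)-\tilde\pi_\theta(S)|\le\Xi\sqrt N\,\Delta(\theta,\theta').$$

*Moreover, $E_\theta[1_G\{S(z_0)-\tilde\pi_\theta(S)\}^2]\le C$.*

*Proof.* Write (C.1) at the true parameter as $z=\Psi x$, with true coefficient vector $x_0$.

*Step 1: moments at the true parameter.* Let $Z(\mathsf y)$ be the normalizing constant of $\tilde\pi_\theta$ when $Y=\mathsf y$. Our choice of $b$ gives $\sum_{\mathsf y}Z(\mathsf y)\le1$. Since $\tilde V=V$ on $G$, every $F\ge0$ satisfies

$$E_\theta\{1_GF(x_0,Y)\}\le\sum_{\mathsf y}Z(\mathsf y)\,\tilde\pi_\theta\{F(\cdot,\mathsf y)\mid \mathsf y\}. \tag{C.3}$$

For a nonnegative function $D$ of $x$ alone, take $F=\tilde\pi_\theta(D)$ and use $\sum_{\mathsf y}e^{-\tilde V}\le1$ again. This gives

$$E_\theta\{1_G\tilde\pi_\theta(D)\}\le E_\theta D(x_0). \tag{C.4}$$

The potential $H(x)=|x|^2/2+\tilde V(\Psi x)$ is strongly convex in the norm $(|x|^2+|\Psi x|^2)^{1/2}$. By (F4), $\operatorname{Var}_{\tilde\pi_\theta}S\le C$, so (C.3) proves the last assertion of the lemma.

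On $\mathcal W$ we have $n\lambda_k\asymp(\kappa/\langle k\rangle)^{2\nu_0+d}$ for all retained frequencies. Applying (F4) to each $z_i$ gives

$$\operatorname{tr}\operatorname{Cov}_{\tilde\pi_\theta}(z)\le C\operatorname{tr}\{\Psi^{\mathsf T}\Psi(I+\Psi^{\mathsf T}\Psi)^{-1}\}\le C\sum_k\min(1,n\lambda_k)\le CN.$$

Hence, by (C.3),

$$E_\theta\{1_G\,\tilde\pi_\theta(|z-z_0|^2)\}\le CN. \tag{C.5}$$

*Step 2: comparison of two posteriors.* Put $\ell_k=2\log(\langle k\rangle/\kappa)$ and $r_k=\lambda_k(\theta')/\lambda_k(\theta)=e^{a-v\ell_k}$. Since $|\ell_k|\le C\log n$, we have $r_k\asymp1$ and $|r_k-1|\le C\Delta(1+|\ell_k|)$.

Call $k$ *low* if $\langle k\rangle\le\kappa$, and *high* otherwise. Represent the model at $\theta'$ by giving the low coefficients variance $r_k$ and multiplying the high columns of $\Psi$ by $r_k^{1/2}$. Call the new matrix $\Psi'$. The posterior potential is

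$$H'(x)=\tfrac12\sum_{\rm low}x_k^2/r_k+\tfrac12\sum_{\rm high}x_k^2+\tilde V(\Psi'x).$$

It is strongly convex in the norm $\|x\|^2=|x|^2+|\Psi'x|^2$. The dual norm satisfies $\|p+\Psi'^{\mathsf T}p'\|_*^2\le|p|^2+|p'|^2$. We have

$$\nabla H'-\nabla H=\big((r_k^{-1}-1)x_k\big)_{\rm low}+(\Psi'-\Psi)^{\mathsf T}\nabla\tilde V(\Psi x)+\Psi'^{\mathsf T}\{\nabla\tilde V(\Psi'x)-\nabla\tilde V(\Psi x)\}.$$

Couple the two posteriors using (F4), and note that $|\Psi'x'-\Psi x|\le\|x'-x\|+|(\Psi'-\Psi)x|$. It follows that

$$|\tilde\pi_{\theta'}(S)-\tilde\pi_\theta(S)|^2\le C\,\tilde\pi_\theta\big\{\Delta^2D_1+\Delta^2D_2+|(\Psi'-\Psi)x|^2\big\}, \tag{C.6}$$

where

$$D_1=\sum_{\rm low}(1+\ell_k^2)x_k^2,\qquad D_2=|B^{\mathsf T}\nabla\tilde V(\Psi x)|^2,\qquad B=\Psi_{\rm high}\operatorname{diag}(1+|\ell_k|).$$

*Step 3: bounds uniform in $\theta'$.* Direct summation gives $E_\theta D_1(x_0)\le CN$.

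Next put $Z_p=\Psi_{\rm high}\operatorname{diag}(\ell_k^p)x_{\rm high}$. Expanding $e^{-v\ell_k/2}$ in its power series gives $|(\Psi'-\Psi)x|^2\le C\Delta^2D_3$, where

$$D_3^{1/2}=|Z_0|+\sum_{p\ge1}\frac{(A/\log n)^{p-1}}{p!}|Z_p|.$$

Under the prior, $E|Z_0|^2\le CN$ and $E|Z_p|^2\le CN(C\log n)^{2p-2}$ for $p\ge1$. Minkowski's inequality gives $E_\theta D_3(x_0)\le CN$.

It remains to treat $D_2$. For high $k$,

$$\lambda_k(1+|\ell_k|)^2\le Cn^{-1}(1+|k|^2/\kappa^2)^{-(d+\nu_-)/2}.$$

By Poisson summation, $BB^{\mathsf T}$ is therefore dominated in the positive semidefinite order by the matrix with entries

$$C\,\frac Nn\sum_{l\in\mathbb Z^d}\mathcal K_*\{\kappa(s_i-s_j+2\pi l)\},$$

where $\mathcal K_*$ is a fixed Matérn covariance. Any cube of side $1/\kappa$ contains $O(n/N)$ retained sites, so this matrix has bounded row sums. Thus $\|B\|\le C$ and $\|B\|_F^2\le CN$.

Consequently $D_2\le2|B^{\mathsf T}\nabla\tilde V(z_0)|^2+C|z-z_0|^2$. Given $z_0$, on $G$, the entries of $\nabla\tilde V(z_0)$ are independent, centered and bounded. Together with (C.5), this gives $E_\theta\{1_G\tilde\pi_\theta(D_2)\}\le CN$.

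The lemma follows from (C.4) and (C.6), with $\Xi^2=CN^{-1}\tilde\pi_\theta(D_1+D_2+D_3)$. ∎

### C.4. Construction of the estimator

Let $L$ be a large constant. For $j=1,2$, choose sides $\delta_j$ that are multiples of $1/m$ with $\kappa\delta_j\to L^j$. Define

$$S_j(z)=\delta_j^{-\nu_0}|W_{\delta_j}z|,\qquad\sigma_j(\theta)=(E_\theta S_j^2)^{1/2}.$$

In what follows, $c$ and $C$ do not depend on $L$.

The bounds (C.2) hold in the Fourier model for $\nu\in[\nu_0/2,2\nu_0]$. Indeed $K^\circ\asymp K$ on this range, and truncation changes each variance by $O(n^{-2})=o(\delta_j^{2\nu})$. Thus, on $\mathcal W$,

$$\sigma_j\asymp\delta_j^{-d/2},\qquad E_\theta(S_j-\sigma_j)^2\le2\operatorname{Var}_\theta S_j\le C,\qquad \operatorname{Lip}(S_j)\le C(\kappa\delta_j)^{-\nu_0-d/2}. \tag{C.7}$$

The variance bound is the Gaussian Poincaré inequality.

The function $\nu\mapsto\log E_{(t,\nu)}|W_{\delta_j}z|^2-t-(2\nu-d)\log\delta_j$ does not depend on $t$. It is convex by (C.1), and it is bounded on $[\nu_0/2,2\nu_0]$. It is therefore Lipschitz near $\nu_0$, with a bounded constant. Hence

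$$b_j:=2\log\frac{\sigma_j(\theta')}{\sigma_j(\theta)}=a+v\{2j\log L+O(1)\}.$$

For large $L$, we get $|v|\log L\le|b_2-b_1|$ and $|a|\le|b_1|+3|v|\log L$. So $\Delta\le5(|b_1|+|b_2|)$, and (C.7) gives

$$\sum_j\delta_j^{d/2}|\sigma_j(\theta')-\sigma_j(\theta)|\ge c\,\Delta(\theta,\theta'). \tag{C.8}$$

On the other hand, Lemma C.4 and (C.7) give

$$\sum_j\delta_j^{d/2}|\tilde\pi_{\theta'}(S_j)-\tilde\pi_\theta(S_j)|\le CL^{-\nu_0}\,\Xi\,\Delta(\theta,\theta'). \tag{C.9}$$

Let $\check\theta$ minimize the continuous function

$$\mathcal C(\theta')=\sum_j\delta_j^{d/2}|\tilde\pi_{\theta'}(S_j)-\sigma_j(\theta')|$$

over $\mathcal W$. By (C.8), (C.9) and $\mathcal C(\check\theta)\le\mathcal C(\theta)$,

$$(c-CL^{-\nu_0}\Xi)\,\Delta(\theta,\check\theta)\le2\mathcal C(\theta).$$

Lemma C.4 and (C.7) also give $E_\theta\{1_G\mathcal C(\theta)^2\}\le CL^{2d}/N$.

Given $\varepsilon'>0$, first choose $R$ so that $P_\theta(G^c)\le\varepsilon'/3$. Then choose $L$ so that the factor on the left is at least $c/2$ on $G$, except with probability $\varepsilon'/3$. Markov's inequality gives a constant $r'$ with

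$$P_\theta\{\sqrt N\Delta(\theta,\check\theta)>r'\}\le\varepsilon'\qquad(\theta\in\mathcal W). \tag{C.10}$$

Since $\varepsilon'$ is arbitrary, Lemma C.1 and (F1) give the same conclusion in the original model, with different constants.

*Proof of Proposition 3.2.* Let $\nu_0$ be the point nearest to $\tilde\nu$ in a grid of mesh $1/\log n$ in $[\nu_-,\nu_+]$. By Lemma C.3, choose $A$ so that $|\nu_0-\nu|\le A/\log n$ with probability at least $1-\varepsilon/2$. At most $2A+1$ grid points satisfy this inequality. Apply (C.10) to each of them with $\varepsilon'=\varepsilon/(4A+2)$, and take a union bound.

Finally, use Le Cam's discretization. Divide each window into squares of side $N^{-1/2}$ in the coordinates $(t-2\nu\log\kappa,\nu)$. Replace $\check\theta$ by a fixed point of the window in its square, and append fixed admissible values of $\phi$ and $\beta$. With probability at least $1-\varepsilon$, the result lies in a nonrandom set of bounded size and bounded $\rho_n$-distance from $\theta$. Here we use that $\kappa$ varies by a bounded factor over a window. ∎

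## Appendix D. Proof of Theorem 3.3

The first step shows that an event nearly determined both by $(y,X)$ and by $(y,U)$ is nearly determined by $y$.

**Lemma D.1.** *Consider any sequence of priors and admissible designs with $n\to\infty$. If $A_n\in\sigma(y,X)$, $B_n\in\sigma(y,U)$ and $\mathbb P(A_n\triangle B_n)\to0$, then $\mathbb E\operatorname{Var}(1_{A_n}\mid y)\to0$.*

*Proof.* We first show that

$$\mathbb E\operatorname{Var}(1_{B_n}\mid y,\theta)\to0. \tag{D.1}$$

This is immediate when $X=\theta$. For a collapsed sampler, put $b(y,z)=\mathbb P(B_n\mid y,z)=\mathbb P(B_n\mid y,X)$. Then $\mathbb E\,b(1-b)\le\mathbb P(A_n\triangle B_n)\to0$.

The gradient $\nabla_zb$ is the covariance of $1_{B_n}$ with the score of $u\mid y,z$. That score has independent coordinates whose variances are bounded on $[-R,R]^n$. Thus $|\nabla_zb|^2\le C_R\,b(1-b)$ on this cube.

The law of $z\mid y,\theta$, restricted to the cube, is strongly log-concave with a constant depending only on $R$. By (F4),

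$$\mathbb E\operatorname{Var}(b\mid y,\theta)\le C_R\,\mathbb E\,b(1-b)+\mathbb P(\|z\|_\infty>R).$$

Let $n\to\infty$ and then $R\to\infty$. The law of total variance gives (D.1).

For every $\theta$, let $I_\theta(y)=1\{P_\theta(B_n\mid y)>1/2\}$ be the best predictor of $1_{B_n}$ under $P_\theta$. Let $e_n(\theta)=P_\theta(1_{B_n}\ne I_\theta)$. By (D.1), there are $\epsilon_n\to0$ with $\Pi\{e_n>\epsilon_n\}\to0$.

Suppose $e_n(\theta_n)\le\epsilon_n$ and $\rho_n(\theta_n,\theta_n')\le r$. Proposition 3.1 gives $P_{\theta_n'}(1_{B_n}\ne I_{\theta_n})\to0$. By optimality of $I_{\theta_n'}$, we have $e_n(\theta_n')\to0$. Contiguity in the other direction then gives

$$P_{\theta_n}(1_{B_n}\ne I_{\theta_n'})\to0.$$

This holds for every such sequence of pairs, so it holds uniformly over them.

Take $\hat\theta$ from Proposition 3.2. A union bound over the at most $J$ points of $\mathcal N_n(\theta)$ yields

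$$\limsup_n\mathbb P\{1_{B_n}\ne I_{\hat\theta(y)}(y)\}\le\varepsilon.$$

The predictor here is a function of $y$ alone, and $\varepsilon$ is arbitrary. Since $\mathbb P(A_n\triangle B_n)\to0$, the lemma follows. ∎

*Proof of Theorem 3.3.* For functions $F(y,X)$, the transition operator is

$$\mathsf PF=\mathbb E\{\mathbb E(F\mid y,U)\mid y,X\}.$$

It is self-adjoint with spectrum in $[0,1]$. We claim that

$$\sup_\Pi\ \sup_{0\le F\le1}\mathbb E\operatorname{Var}(\mathsf P^TF\mid y)\to0\qquad\text{as }\min(n,T)\to\infty. \tag{D.2}$$

Take any sequence with $n,T\to\infty$. Put $F_T=\mathsf P^TF$ and $F_T'=\mathbb E(F_T\mid y,U)$. The spectral theorem gives

$$\mathbb E(F_T-F_T')^2=\langle F_T,(I-\mathsf P)F_T\rangle\le\max_{0\le\lambda\le1}\lambda^{2T}(1-\lambda)\to0.$$

Therefore

$$\int_0^1\mathbb P(\{F_T>c\}\triangle\{F_T'>c\})\,dc=\mathbb E|F_T-F_T'|\to0.$$

Every subsequence has a further subsequence along which the integrand tends to zero for almost every $c$. Along it, Lemma D.1, Jensen's inequality and bounded convergence give

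$$\mathbb E\operatorname{Var}(F_T\mid y)\le\int_0^1\mathbb E\operatorname{Var}(1\{F_T>c\}\mid y)\,dc\to0.$$

This proves (D.2).

(a) If $t_{\rm mix}(\varepsilon,M)>T$ at $y$, then some indicator $F(y,\cdot)$ has $\operatorname{Var}(\mathsf P^TF\mid y)\ge(\varepsilon/M)^2$. There are countably many values of $y$, so these indicators combine into one measurable function. Now apply (D.2).

(b) Let $\mathbb Q$ be the law of $(y,U)$ in the first iteration. Thus $y$ has its law under $\mathbb P$, and $U\mid y$ has law $P_{\hat\theta(y)}(\cdot\mid y)$.

Suppose $\mathbb P(B_n)\to0$. Then $P_\theta(B_n)\to0$ uniformly outside sets of vanishing prior mass. For the remaining $\theta$, Proposition 3.1 first gives $P_{\theta'}(B_n)\to0$ and then $E_\theta P_{\theta'}(B_n\mid y)\to0$, uniformly over $\theta'\in\mathcal N_n(\theta)$. Hence $\limsup\mathbb Q(B_n)\le\varepsilon/4$.

Let $q=d\mathbb Q/d\mathbb P$, and apply this to $B_n=\{q>M_n\}$ for arbitrary $M_n\to\infty$. It follows that some constant $M_0$ satisfies $\mathbb Q(q>M_0)\le\varepsilon/2$ for all large $n$ and all priors. Consequently

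$$\mathbb E\|\mathcal L(X_{T+1}\mid y)-\pi_y\|_{\rm TV}=\sup_{0\le F\le1}\mathbb E\big[q\{\mathsf P^TF-\mathbb E(F\mid y)\}\big]\le\frac\varepsilon2+M_0\sup_{0\le F\le1}\{\mathbb E\operatorname{Var}(\mathsf P^TF\mid y)\}^{1/2}.$$

Another application of (D.2) completes the proof. ∎

## Appendix E. Proof of Theorem 3.4

We may assume that $\epsilon=\gamma/(d+3)$ is smaller than $\alpha$. Let $\tilde t(y)$ be the posterior median of $t$, and put $\delta_n=n^{-\epsilon}N^{-1/2}$.

*Step 1: the posterior is wider than $\delta_n$.* We claim that

$$\mathbb P(|t-\tilde t|\le\delta_n)\to0. \tag{E.1}$$

Otherwise, along a subsequence, the values of $t$ with $P_t(|\tilde t-t|\le\delta_n)\ge c$ have Lebesgue measure bounded below. Some interval of length $N^{-1/2}$ then contains $J_n\to\infty$ such values $t_j$, separated by more than $2\delta_n$.

The events $\{|\tilde t-t_j|\le\delta_n\}$ are disjoint, so one of them has $P_{t_1}$-probability at most $1/J_n$. Its $P_{t_j}$-probability is at least $c$. This contradicts Proposition 3.1.

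*Step 2: each update moves $t$ very little.* Let $Y_i$ and $h$ be as in Appendix C. Let $\bar Y$ be the average of the $Y_i$ over a cube $Q$ made of cells, with side $\asymp n^{-\epsilon}$. The cube contains $n_Q\ge cn^{1-d\epsilon}$ sites. Put

$$\mathcal Y=\{1/R\le|h^{-1}(\bar Y)|\le R\}.$$

Since $\bar Y-h(z(s))=o_P(1)$ for $s\in Q$, we have $\liminf_n\mathbb P(\mathcal Y)\to1$ as $R\to\infty$. Define

$$F(y,t)=1_{\mathcal Y}\max[-1,\min\{1,(t-\tilde t)/\delta_n\}].$$

Each of the three updates acts as a conditional expectation, and hence as an orthogonal projection $\mathsf P_i$ in $L^2(\mathbb P)$. We show that

$$\|(I-\mathsf P_i)F\|^2\le C_R\,\frac{\log n}{n^{1-d\epsilon}\delta_n^2}. \tag{E.2}$$

The update of $z$ leaves $F$ unchanged. For the other two, it suffices to estimate $t$ accurately from the conditioning variables and substitute the estimate into $F$.

For the centered update, write $K_\theta=e^tK_0$. The statistic $\log(z^{\mathsf T}K_0^{-1}z/n)$ estimates $t$ with mean squared error $O(1/n)$.

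For the non-centered update, put $\bar z=e^{-t/2}z$. By Hoeffding's inequality and Gaussian concentration, outside an event of probability $O(1/n)$,

$$\Big|\bar Y-n_Q^{-1}\sum_{s_i\in Q}h(z_i)\Big|\le\sqrt{\frac{\log n}{n_Q}},\qquad\sup_{s,s'\in Q}|z(s)-z(s')|\le\frac1{4R}.$$

On $\mathcal Y$, for large $n$, these inequalities force all $z_i$ in $Q$ to have one sign and absolute value in $[1/(2R),2R]$. The function

$$t'\mapsto n_Q^{-1}\sum_{s_i\in Q}h(e^{t'/2}\bar z_i)$$

is then monotone on the prior interval, with slope bounded away from zero. The value of $t'$ that brings it closest to $\bar Y$ is within $C_R\sqrt{\log n/n_Q}$ of $t$. This proves (E.2).

*Step 3: composition.* For orthogonal projections $\mathsf P_1,\dots,\mathsf P_T$, put $F_0=F$ and $F_i=\mathsf P_iF_{i-1}$. We use the argument behind the quantum union bound (O'Donnell and Venkateswaran, 2022). By Cauchy–Schwarz,

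$$\langle F,F-F_T\rangle=\sum_i\langle(I-\mathsf P_i)F,(I-\mathsf P_i)F_{i-1}\rangle\le\Big\{\sum_i\|(I-\mathsf P_i)F\|^2\Big\}^{1/2}\big(\|F\|^2-\|F_T\|^2\big)^{1/2}.$$

Since $\|F\|^2-\|F_T\|^2\le2\langle F,F-F_T\rangle$, we conclude that

$$\langle F,F-F_T\rangle\le2\sum_i\|(I-\mathsf P_i)F\|^2.$$

By (E.2), the right side is $O(n^{-\epsilon}\log n)$ whenever $T\le3\lceil n^{1-\gamma}/N\rceil$. By (E.1), $\|F\|^2=\mathbb P(\mathcal Y)-o(1)$. So for the stationary chain, the probability that $\mathcal Y$ occurs and the initial and final values of $t$ lie on opposite sides of $\tilde t$ tends to zero. Letting $R\to\infty$ removes $\mathcal Y$.

The posterior conditioned on $t>\tilde t$ is a $2$-warm start. After $\lceil n^{1-\gamma}/N\rceil$ iterations, the chain from this start still gives mass $1-o_P(1)$ to a set of posterior probability $1/2$. Since $n/N=n^{2\nu/(2\nu+d)}$, the theorem follows. ∎
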